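\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\link}{\operatorname{link}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Fundamental groups of links of triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The multiplicity is the most classical measure of the complexity of a singular point, and in dimensions $\geq 3$ very small multiplicity has topological consequences. A normal double point is a hypersurface singularity, so its link is simply connected by a theorem of Milnor \cite{Mil}.

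At the other extreme, Kapovich and Koll\'ar \cite{KK} proved that every finitely presented group $G$ is the fundamental group of the link of an isolated 3-dimensional singularity. Later work has dealt with Cohen--Macaulay, rational and log canonical singularities \cite{Kol13, Kol14, FM}. The constructions of \cite{KK, Kol14} contract a Cartier divisor with anti-ample normal bundle whose components are indexed by the vertices of a simplicial complex with fundamental group $G$. The multiplicity is at least the number of these components, so it is unbounded as $G$ varies.

One might therefore expect complicated groups to require large multiplicity. We show that all groups appear as soon as Milnor's theorem ceases to apply.

\begin{thm}\label{main}
Every finitely presented group is isomorphic to the fundamental group of the link of a normal, isolated, $3$-dimensional complex singularity of multiplicity~$3$.
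\end{thm}

Both numbers are optimal. Multiplicity $2$ gives only the trivial group, and dimension $2$ gives only $3$-manifold groups. Our examples are triple covers of $(0\in\C^3)$.

The method also gives a bound independent of the group in every dimension, with the correct order of growth. For $n\geq 3$ let $\mu(n)$ be the least $e$ such that every finitely presented group is $\pi_1(\link(X))$ for some normal, isolated, $n$-dimensional singularity $(0\in X)$ of multiplicity $\leq e$. Thus $\mu(3)=3$.

\begin{thm}\label{higher}
For every $n\geq 3$ we have $n\leq \mu(n)\leq 4(n-1)$.
\end{thm}

The new part is the upper bound. The lower bound is the local form of an argument of Gaffney and Lazarsfeld \cite{GL}.

\medskip

The proofs have a global and a local step. In the global one we encode a presentation of $G$ in a branched cover of degree $3$ or $4$ of a fixed surface. A variety has \emph{normal crossings} at a point if it is analytically isomorphic there to a union of coordinate hyperplanes. For triple covers we need one more type of singularity, the \emph{chain point} of Definition \ref{chain}.

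\begin{thm}\label{covers}
Let $G$ be a finitely presented group, $T$ a smooth, simply connected, projective surface, $D_0\subset T$ a smooth irreducible curve and $d\in\{3,4\}$. Then there is a reduced, irreducible surface $S$ and a finite, flat morphism $S\to T$ of degree $d$ such that
\begin{enumerate}
\item $\pi_1(S)\cong G$,
\item $S\to T$ has a section over $D_0$ with image in the smooth locus of $S$, and
\item $S$ has normal crossings, except for finitely many chain points if $d=3$.
\end{enumerate}
\end{thm}

Prescribing the fundamental group by gluing a variety to itself is an idea of Simpson \cite[Sec.~12]{Sim}; see also \cite{Kap}. What matters here is the degree. A generator of $G$ becomes a curve in $T$ along which two sheets of the cover are identified, and a relation becomes a point over which three sheets are identified cyclically. The curves also cross at many unwanted points, but three sheets leave just enough room to make these crossings harmless.

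In the local step we perturb the equations of a cone by terms of high order. This is a variant of the smoothing method of \cite{Kol11} used in \cite{KK}, arranged so that the finite map to affine space survives with the same degree.

\begin{say}[Open problems]\label{open}
The following questions are not settled here.

(\ref{open}.1) What is the exact value of $\mu(n)$ for $n\geq 4$? We do not know whether $\mu(4)=4$.

(\ref{open}.2) By \cite{Kol13}, every finitely presented group with finite abelianization occurs for an isolated Cohen--Macaulay singularity of dimension $\geq 3$. Can the multiplicity be bounded in this class too?

(\ref{open}.3) Does every finitely presented group occur for an isolated $3$-dimensional singularity in $\C^5$?
\end{say}

\section{Presentations and configurations of curves}\label{sec.config}

In Sections \ref{sec.config}--\ref{sec.glue} we fix $G$, $T$, $D_0$ and $d$ as in Theorem \ref{covers}, and an ample line bundle $\OO_T(1)$.

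\begin{defn}
A finite presentation with generators $x_1,\dots,x_r$ is \emph{triangular} if every relator has the form $x_i^{\pm1}x_j^{\pm1}x_l^{\pm1}$ with $i,j,l$ distinct.
\end{defn}

\begin{lem}
Every finitely presented group has a triangular presentation.
\end{lem}

\begin{proof}
By introducing generators for subwords, we may assume that all relators have length $1$, $2$ or $3$. Add generators $z_1,\dots,z_4$ and the relators
$$
z_1z_2z_3,\quad z_1z_2z_4,\quad z_1z_3z_4,\quad z_2z_3z_4,\quad z_1z_2z_3^{-1}.
$$
The first four make the $z_i$ equal and the last makes them trivial. Next, replace each occurrence of a generator $x$ in an original relator by its own new generator $y$, and add the relator $xy^{-1}z_1$. Finally, extend the short relators to length $3$ using $z_1$ and $z_2$.
\end{proof}

\begin{say}[The configuration]\label{config}
Fix a triangular presentation of $G$. For the relators $w$ pick distinct points $p_w\in T\setminus D_0$. For $i=1,\dots,r$ in turn, let $D_i$ be a general curve of large degree through those $p_w$ for which $x_i$ occurs in $w$. By Bertini's theorem, applied on the blow-up of these points, we have the following.
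\begin{itemize}
\item The curves $D_0,\dots,D_r$ are smooth, irreducible and pairwise transversal.
\item The point $p_w$ lies on exactly three of them, those of the generators in $w$.
\item No other point lies on three of them.
\end{itemize}
Set $D:=D_0\cup\dots\cup D_r$ and $\Sigma:=\Sing D$.
\end{say}

\begin{say}[The markings]\label{mark}
For $p\in\Sigma\cap D_i$ we define an ordered pair $\bigl(a_i^-(p),a_i^+(p)\bigr)$ of distinct points of $\PP^1$.

(\ref{mark}.1) If $p=p_w$ with $w=x_i^{\pm1}x_j^{\pm1}x_l^{\pm1}$, the pairs for $i$, $j$, $l$ are $(0,1)$, $(1,\infty)$, $(\infty,0)$ respectively. A pair is reversed if the corresponding exponent is $-1$.

(\ref{mark}.2) If $p\in D_i\cap D_j$ is a node of $D$ and $1\leq i<j$, the pair for $i$ is $(0,1)$. The pair for $j$ is $(0,\infty)$ if $d=3$ and $(2,\infty)$ if $d=4$.

(\ref{mark}.3) If $p\in D_0\cap D_i$ with $i\geq 1$, the pair for $D_i$ is $(0,1)$ and the pair for $D_0$ is $(0,\infty)$. Of the latter, only $a_0^+(p)=\infty$ will matter.
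\end{say}

\section{Branched covers with prescribed sections}

We first interpolate the markings by disjoint sections of a $\PP^1$-bundle, and then pass a surface through these sections. All projective bundles are projectivizations of vector bundles.

\begin{lem}\label{bundle}
There are a $\PP^1$-bundle $\rho:P\to T$, identifications of its fibers over $\Sigma$ with $\PP^1$, and sections $\sigma_i^\pm:D_i\to P$ for $0\leq i\leq r$, such that $\sigma_i^+$ is disjoint from $\sigma_i^-$ and $\sigma_i^\pm(p)=a_i^\pm(p)$ for $p\in\Sigma\cap D_i$.
\end{lem}

\begin{proof}
Let $N\subset D$ be an affine open set containing $\Sigma$. Regular functions on $N\cap D_i$ take arbitrary values on $\Sigma\cap D_i$, and $\SL_2(\C)$ is generated by elementary matrices. Hence there is a $g_i\in\SL_2\bigl(\OO(N\cap D_i)\bigr)$ whose columns span the lines $a_i^-(p)$ and $a_i^+(p)$ at every $p\in\Sigma\cap D_i$.

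Use the $g_i$ to glue the trivial rank $2$ bundles on $N$ and on $D\setminus\Sigma=\amalg_i(D_i\setminus\Sigma)$. We obtain a vector bundle $V_D$ on $D$ with trivial determinant. The columns of $g_i$ extend to a frame of $V_D|_{D_i}$, which defines the sections $\sigma_i^\pm$. It remains to extend a twist of $V_D$ to $T$.

For $m\gg1$ the bundle $V_D(m)$ is globally generated. Since $\dim D=1$, three general sections generate it, so there is an exact sequence of vector bundles
$$
0\to\OO_D(-2m)\to\OO_D^3\to V_D(m)\to0.
$$
The first map is given by three sections of $\OO_D(2m)$ without common zeros. For $m\gg1$ they lift to $T$. We may assume that $\OO_T(2m)(-D)$ is globally generated, and then three general lifts have no common zeros on the surface $T$. They define a vector bundle $V:=\coker\bigl(\OO_T(-2m)\to\OO_T^3\bigr)$ extending $V_D(m)$. Let $P$ be the bundle of lines in $V$.
\end{proof}

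Consider the reduced curve
$$
C:=\sigma_0^+(D_0)\cup\bigcup_{i\geq1}\bigl(\sigma_i^+(D_i)\cup\sigma_i^-(D_i)\bigr)\subset P.
$$
By (\ref{mark}), at most two components of $C$ pass through any point. When there are two, their images in $T$ are transversal. Thus $C\to T$ is an embedding locally on $C$. The number $j_p$ of points of $C$ on the fiber $P_p$ satisfies
$$
j_p=0\ \text{ for }p\notin D,\qquad j_p\leq2\ \text{ for }p\in D\setminus\Sigma,\qquad j_p\leq d\ \text{ for }p\in\Sigma.
$$

\begin{prop}\label{smoothcover}
There is a smooth, connected, simply connected surface $\tilde S\subset P$ containing $C$ such that $\tilde S\to T$ is finite of degree $d$ and \'etale over $\Sigma$.
\end{prop}

\begin{proof}
Work first over a small analytic neighborhood of $p\in T$. Each of the $j_p$ germs of $C$ along $P_p$ is the graph of a holomorphic function on a subspace of $T$. Extending these functions, we find that $C$ is contained in a union $\Theta$ of $j_p$ disjoint sections. In the sequence
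$$
0\to\OO_P(d)(-\Theta)\to I_C(d)\to (I_C/I_\Theta)(d)\to0
$$
the first term has degree $d-j_p\geq0$ on the fibers, so it is $\rho$-generated and its $R^1\rho_*$ vanishes. The last term is $\rho$-generated because its support is finite over $T$. Hence $I_C(d)$ is $\rho$-generated. Moreover, the sections of the first term restrict on $P_p$ to all forms of degree $d$ vanishing on $C\cap P_p$.

Choose $m$ so large that $M:=\OO_P(d)\otimes\rho^*\OO_T(m)$ is ample and $\rho_*(I_C\otimes M)$ is globally generated. Then $I_C\otimes M$ is globally generated, and its global sections restrict on each $P_p$ to all forms of degree $d$ vanishing on $C\cap P_p$. Let $\tilde S$ be the zero scheme of a general section.

Containing $P_p$ imposes $d+1-j_p$ conditions on the section. This number is at least $4$ on $T\setminus D$, at least $2$ on $D\setminus\Sigma$ and at least $1$ on $\Sigma$. Therefore $\tilde S$ contains no fiber and is finite of degree $d$ over $T$. Over each point of $\Sigma$ it has $d$ distinct points, so there it is smooth and \'etale over $T$.

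Away from $C$ the surface is smooth by Bertini's theorem. On the smooth curve $C\setminus\rho^{-1}(\Sigma)$, the sheaf $(I_C/I_C^2)\otimes M$ is a rank $2$ bundle generated by our sections. A general one has no zeros, so $\tilde S$ is smooth along this curve as well. Finally, $\tilde S$ is a smooth ample divisor in the simply connected $3$-fold $P$. It is connected and simply connected by the Lefschetz hyperplane theorem.
\end{proof}

\section{Gluing the sections}\label{sec.glue}

\begin{defn}\label{chain}
A triple cover $\Spec_T\CA\to T$ has a \emph{chain point} over $p$ if, for some local coordinates $s_1,s_2$ at $p$, the analytic stalk of $\CA$ is the algebra
$$
\bigl\{(h_0,h_1,h_2)\in\C\{s_1,s_2\}^3:\ h_1\equiv h_0 \bmod s_1,\quad h_2\equiv h_0\bmod s_2\bigr\}.
$$
Thus two sheets are attached to a third one along transversal curves.
\end{defn}

We use the following case of Smale's theorem \cite{Sma}.

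\begin{thm}\label{smale}
A continuous surjection of compact, connected polyhedra whose fibers are connected and simply connected polyhedra induces an isomorphism of fundamental groups.\qed
\end{thm}

\begin{proof}[Proof of Theorem \ref{covers}]
Define a subalgebra of $\rho_*\OO_{\tilde S}$ by
$$
\CA:=\ker\Bigl(\rho_*\OO_{\tilde S}\to\bigoplus_{i\geq1}\OO_{D_i}\Bigr),\qquad h\mapsto\bigl(h\circ\sigma_i^+-h\circ\sigma_i^-\bigr)_i,
$$
and set $S:=\Spec_T\CA$. The image of this map has no sections with finite support, so $\CA$ has depth $2$ at every closed point. Hence $\CA$ is locally free of rank $d$. The surface $S$ is reduced and irreducible, with normalization $\tilde S$.

The points of $S$ are the classes of the equivalence relation on $\tilde S$ generated by $\sigma_i^-(p)\sim\sigma_i^+(p)$ for $i\geq1$. Indeed, the analytic stalk of $\CA$ at $p$ is a product of local rings, one for each class over $p$. By (\ref{mark}) there are four cases.

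(a) A class with one element gives a smooth point. All points of $\sigma_0^+(D_0)$ are of this kind by (\ref{mark}.3), which proves (2).

(b) A class with two elements gives two smooth germs glued along a smooth curve, that is, $(xy=0)\subset\C^3$. If $d=4$, there are two such classes over each point (\ref{mark}.2).

(c) If $d=3$, the single class over a point (\ref{mark}.2) gives a chain point, since $\tilde S\to T$ is \'etale there.

(d) Over $p_w$, three sheets are glued cyclically. The three curves through $p_w$ are pairwise transversal, so they have local equations with $s_1+s_2+s_3=0$. The local ring consists of the triples $(h_1,h_2,h_3)$ such that
$$
s_3\mid h_2-h_1,\qquad s_1\mid h_3-h_2,\qquad s_2\mid h_1-h_3.
$$
It contains $z:=(0,s_3,-s_2)$. Subtracting multiples of $1$ and $z$ reduces any element to $(0,0,h)$ with $s_1s_2\mid h$, and this is a multiple of $z(z-s_3)=(0,0,-s_1s_2)$. So $S$ is locally the normal crossing surface $z(z-s_3)(z+s_2)=0$.

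This proves (3). To compute $\pi_1(S)$, attach to $\tilde S$ the cylinders $D_i\times[-1,1]$ for $i\geq1$, by $(p,\pm1)\mapsto\sigma_i^\pm(p)$. Since $\tilde S$ is simply connected and the $D_i$ are connected, van Kampen's theorem shows that the fundamental group of the resulting space is free on $x_1,\dots,x_r$. Here $x_i$ is represented by any segment $\{p\}\times[-1,1]$ of the $i$th cylinder, closed up inside $\tilde S$.

By (\ref{mark}.1), the three segments over $p_w$ form a triangle representing $w$. Filling in these triangles, we get a compact polyhedron $S^h$ with $\pi_1(S^h)\cong G$. Collapsing the segments and the filled triangles gives a surjection $S^h\to S$. In the cases (a)--(d) its fiber is a point, a segment, two segments with one common end, and a disc. Thus $\pi_1(S)\cong G$ by Theorem \ref{smale}.
\end{proof}

\section{Deformations of cones}

The next result turns a branched cover of $\PP^{n-1}$ into an isolated singularity whose multiplicity is at most the degree of the cover.

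\begin{prop}\label{cone}
Let $n\geq3$, let $W$ be a smooth projective variety with a morphism $q:W\to\PP^{n-1}$, and set $H:=q^*\OO(1)$. Let $\CF$ be a vector bundle of rank $c=\dim W-n+1\geq 1$ such that $\CF\otimes H^k$ is globally generated for $k\gg1$. Let $Z$ be the zero scheme of a section $\Phi$ of $\CF$. Assume that
\begin{enumerate}
\item $Z$ is irreducible, of dimension $n-1$, and has normal crossings,
\item the smooth locus of $Z$ contains a curve $\ell\cong\PP^1$ with $(H\cdot\ell)=1$, and
\item one of the following holds:
\begin{enumerate}
\item $q|_Z$ is finite of degree $e$, or
\item $n=e=3$, $q$ is a $\PP^1$-bundle, $\CF$ has degree $3$ on its fibers, and $q$ is finite on $\Sing Z$.
\end{enumerate}
\end{enumerate}
Then there is a normal $n$-dimensional germ $(0\in X)$, smooth outside $0$ and of multiplicity $\leq e$, such that $\pi_1(\link(X))\cong\pi_1(Z)$.
\end{prop}

The proof occupies the rest of this section.

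\begin{say}[The deformation]\label{deform}
Let $\hat W$ be the total space of $H^{-1}$ and $t$ the tautological section of the pull-back of $H^{-1}$. If $B_0\C^n$ denotes the blow-up of the origin, then $\hat W=W\times_{\PP^{n-1}}B_0\C^n$. Fix $k\gg1$, take a general $\Psi\in H^0(W,\CF\otimes H^k)$ and set
$$
Y:=\bigl(\Phi=t^k\Psi\bigr)\subset\hat W.
$$
We have $Y\cap(t=0)=Z$, and there are proper morphisms $Y\to B_0\C^n\to\C^n$. The preimage of the origin is $Z$.

Since $\CF\otimes H^k$ is globally generated, the pairs $(w,\Psi)$ with $w\in\hat W\setminus(t=0)$ that satisfy the equation form an affine bundle over $\hat W\setminus(t=0)$. By generic smoothness, $Y\setminus Z$ is smooth of dimension $n$.
\end{say}

\begin{say}[Local equations]\label{local}
Take a point where $Z$ has $m$ branches. In suitable analytic coordinates $x_1,\dots,x_n,y_1,\dots,y_{c-1}$ on $W$ and a suitable frame of $\CF$,
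$$
\Phi=(y_1,\dots,y_{c-1},\,x_1\cdots x_m).
$$
Trivialize $H$ and solve the first $c-1$ equations of $Y$ for the $y_i$. This gives
$$
Y=\bigl(x_1\cdots x_m=t^kh(x,t)\bigr)\subset\C^{n+1},
$$
where $h(x,0)$ is the last component of $\Psi$ on $(y=0)$. Thus $Y$ has hypersurface singularities, contained in $\Sing Z$. They have codimension $\geq2$, so $Y$ is normal.

On the reduced scheme $\Sing Z$, the cokernel of $d\Phi:T_W\to\CF$ is a line bundle $\CL$. The restrictions of the functions $h$ are the local expressions of a section $\bar\Psi$ of $\CL\otimes H^k$, the image of $\Psi$. As $\Psi$ varies, these sections generate $\CL\otimes H^k$. By Bertini's theorem, $\bar\Psi$ vanishes transversally on the smooth locally closed set where $Z$ has exactly $m$ branches, for each $m\geq2$.

Where $\bar\Psi\neq0$ we absorb $h$ into $x_1$. Where $\bar\Psi=0$, the functions $x_1,\dots,x_m,t$ and $z:=h$ are part of a coordinate system. Up to a smooth factor, $Y$ therefore has one of the following forms at each point of $Z=(t=0)$:
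\begin{align*}
&\text{(I)}&&Y\text{ and }Z\text{ are smooth},\\
&\text{(II)}&&x_1\cdots x_m=t^kz,\quad m\geq2,\\
&\text{(III)}&&x_1\cdots x_m=t^k,\quad m\geq2.
\end{align*}

Let $B$ be an irreducible component of $\Sing Z$, and $B^\circ\subset B$ the dense open set where $Z$ has two branches. We claim that $B^\circ$ contains a point of type (II). Indeed, $\dim B=n-2\geq1$ and $q|_B$ is finite, so $\CL\otimes H^k$ is ample on $B$ for $k\gg1$. Hence $\bar\Psi$ vanishes on a nonempty divisor of $B$. Being general, it does not vanish identically on any component of $B\setminus B^\circ$, so this divisor meets $B^\circ$.
\end{say}

\begin{say}[The singularity]
The morphism $Y\to\C^n$ is finite over a punctured neighborhood of the origin. In case (3a) this holds because the proper map $Y\to B_0\C^n$ has finite fibers over the exceptional divisor. In case (3b), the fiber over a point of $\C^3\setminus\{0\}$ is defined by the binary cubic form obtained from $\Phi-t^k\Psi$. The rank $4$ bundle $(q_*\CF)(k)$ is globally generated, so the vanishing of this form imposes $4$ conditions on $\Psi$. As $4>3$, for general $\Psi$ the form is never zero.

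Over a general point of the exceptional divisor, $Y\to B_0\C^n$ has a finite fiber of length $e$. Since $Y$ is Cohen--Macaulay, the map is flat near this fiber. So $Y\to\C^n$ has generic degree $e$.

Discard the connected components of $Y$ that miss $Z$; their images are closed and miss the origin. Let $Y\to X\to\C^n$ be the Stein factorization. Then $X$ is normal and, as $Z$ is connected, it has a single point $0$ over the origin. The map $Y\to X$ is an isomorphism over a punctured neighborhood of $0$, so this neighborhood is smooth. The coordinates of $\C^n$ generate a parameter ideal of multiplicity $e$ in $\OO_{X,0}$. Hence $(0\in X)$ has multiplicity $\leq e$.
\end{say}

\begin{lem}\label{extend}
Let $U$ be a connected normal complex space and $Z\subset U$ a nowhere dense closed analytic subset. Assume that every point of $Z$ has a connected open neighborhood $U'$ such that all loops in $U'\setminus Z$ are contractible in $U\setminus Z$. Then $\pi_1(U\setminus Z)\to\pi_1(U)$ is an isomorphism.
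\end{lem}

\begin{proof}
A nowhere dense closed analytic subset does not disconnect a connected normal space. Applied to the universal cover of $U$, this gives surjectivity. The universal cover of $U\setminus Z$ is trivial over each $U'\setminus Z$. Its transition functions are locally constant, hence by the same fact they extend uniquely across $Z$. Thus it extends to a covering space of $U$, which gives injectivity.
\end{proof}

\begin{say}[The fundamental group]
Let $U\subset Y$ be the preimage of the intersection of $X$ with a small open ball around $0$. Then $Z\hookrightarrow U$ is a homotopy equivalence \cite{Dur}, and $U\setminus Z$ is homotopy equivalent to $\link(X)$. It is enough to check the assumption of Lemma \ref{extend} at the three types of points in (\ref{local}).

\emph{Type} (I). The local fundamental group is generated by a \emph{meridian}, a small circle around $Z$. The smooth locus of $Z$ is connected, so all meridians are conjugate. As in \cite[Sec.~6]{KK}, we contract them using a rational curve. The normal bundle of $Z$ in $Y$ is $H^{-1}$, which has degree $-1$ on $\ell$. So the boundary of a tubular neighborhood of $Z$, restricted to $\ell$, is a $3$-sphere in $U\setminus Z$ containing a meridian. Hence all meridians are contractible in $U\setminus Z$.

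\emph{Type} (II). Take the neighborhood where all coordinates have absolute value $<\epsilon$. Eliminating $z$, we identify the complement of $Z$, up to a polydisc factor, with
$$
\bigl\{(x,t):\ |x_i|<\epsilon,\ \ 0<|t|<\epsilon,\ \ |x_1\cdots x_m|<\epsilon|t|^k\bigr\}.
$$
Scaling $x$ retracts this set onto the punctured $t$-disc. The winding number of $t$ thus identifies the local fundamental group with $\Z$, and a meridian generates it.

\emph{Type} (III). Locally, the complement of $Z$ is a $k$-sheeted cover of a product of $m$ punctured discs and a polydisc. Its fundamental group is
$$
\bigl\{(a_1,\dots,a_m)\in\Z^m:\ k\mid a_1+\dots+a_m\bigr\}.
$$
In terms of the standard basis, this group is generated by the meridian $k\mathbf e_1$ and the classes $\mathbf e_i-\mathbf e_j$. The class $\mathbf e_i-\mathbf e_j$ comes from a nearby point of type (III) where only $x_i$ and $x_j$ vanish. So we need only consider $m=2$ and the loop $\mathbf e_1-\mathbf e_2$, which generates the kernel of the winding number of $t$.

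Our point lies in $B^\circ\setminus(\bar\Psi=0)$ for some component $B$ of $\Sing Z$. This set is connected and $(Y,Z)$ is locally a product along it. Hence, up to free homotopy and orientation, the loop does not depend on the point. By (\ref{local}) we can move it into a neighborhood of a point of type (II). There it is contractible, since its winding number is $0$.

We conclude that $\pi_1(\link(X))\cong\pi_1(U)\cong\pi_1(Z)$, which proves Proposition~\ref{cone}.\qed
\end{say}

\section{Proof of Theorem \ref{main}}

We recall the description of triple covers by binary cubic forms \cite{Mir}, in the geometric form due to Deligne; see \cite[Secs.~2--3]{Wood}.

\begin{thm}\label{cubic}
Let $\CA$ be a sheaf of commutative algebras on a smooth variety $T$, locally free of rank $3$. Set $E:=\CA/\OO_T$ and let $q:W\to T$ be the bundle of lines in $E$. Assume that the cubic form
$$
\Phi:E\to\textstyle\bigwedge^2E,\qquad\xi\mapsto\xi\wedge\xi^2
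$$
is not identically zero, and let $Z\subset W$ be its zero scheme. Then $q_*\OO_Z\cong\CA$ as $\OO_T$-algebras.\qed
\end{thm}

Apply Theorem \ref{covers} with $T=\PP^2$, a line $D_0$ and $d=3$. We get $S=\Spec_T\CA$ with $\pi_1(S)\cong G$. Theorem \ref{cubic} gives a divisor $Z$ in a $\PP^1$-bundle $q:W\to\PP^2$, with Stein factorization $Z\to S\to\PP^2$.

The form $\Phi$ vanishes identically over $p$ exactly when the fiber of $\CA$ at $p$ is not generated by one element. The only such algebra of length $3$ is $\C[x,y]/(x,y)^2$, which is not Gorenstein. Since $S\to\PP^2$ is flat and $S$ is Gorenstein away from the chain points, this can happen only under a chain point. Elsewhere $Z$ is finite over $\PP^2$, and so $Z\to S$ is an isomorphism there.

At a chain point, $\CA$ has the basis $1$, $\omega:=(0,s_1,0)$, $\theta:=(0,0,s_2)$, with
$$
\omega^2=s_1\omega,\qquad\theta^2=s_2\theta,\qquad\omega\theta=0.
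$$
Therefore
$$
\Phi(x\omega+y\theta)=xy\,(s_2y-s_1x)\cdot\omega\wedge\theta.
$$
In the chart $y=1$ the equation of $Z$ is $x(s_2-s_1x)=0$. This is a normal crossing divisor with double curve $(x=s_2=0)$. The chart $x=1$ is symmetric.

Thus $Z$ has normal crossings everywhere, $q$ is finite on $\Sing Z$, and $Z\to S$ contracts one copy of $\PP^1$ over each chain point. It follows that $Z$ is irreducible, and $\pi_1(Z)\cong G$ by Theorem \ref{smale}. The section over the line $D_0$ gives a curve $\ell\cong\PP^1$ in the smooth locus of $Z$ with $(H\cdot\ell)=1$.

The line bundle $\CF:=\OO_W(Z)$ has degree $3$ on the fibers of $q$, so $\CF\otimes H^k$ is globally generated for $k\gg1$. Case (3b) of Proposition \ref{cone} now gives a normal $3$-dimensional germ $(0\in X)$, smooth outside $0$ and of multiplicity $\leq3$, with $\pi_1(\link(X))\cong G$.

If $G$ is nontrivial, the multiplicity is exactly $3$. Indeed, $X$ is not smooth. If it had multiplicity $2$, a general linear projection would make it a double cover of $(0\in\C^3)$. The trace zero part of $\OO_{X,0}$ would be reflexive of rank $1$ over a regular local ring, hence free. Then $X$ would be a hypersurface $(z^2=g)\subset\C^4$, whose link is simply connected by \cite[Thm.~5.2]{Mil}. For the trivial group, take the cone over a smooth cubic surface in $\PP^3$.\qed

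\section{Multiplicity in higher dimensions}

The product of a surface with $\PP^{n-3}$ would lead to a bound that is quadratic in $n$. To get a linear one we replace $\PP^2$ by a K3 surface. We need two known results. The first concerns the Lazarsfeld--Mukai bundle used by Voisin \cite[Sec.~2]{Voi}; see also \cite[Introduction and Sec.~1]{Kem}.

\begin{thm}\label{K3}
Let $s\geq2$ and let $T$ be a K3 surface whose Picard group is generated by an ample class of self-intersection $4s-2$. Then $T$ carries a globally generated rank $2$ vector bundle $K$ with $h^0(T,K)=s+2$, such that the zero scheme of every nonzero section is finite of length $s+1$.\qed
\end{thm}

Such surfaces exist for every $s$, and they are simply connected. The second result is due to Casnati and Ekedahl \cite[Thm.~4.4]{CE}.

\begin{thm}\label{quartic}
Let $S\to T$ be a finite, flat morphism of degree $4$ with Gorenstein fibers, where $T$ is a smooth variety. Then there are a $\PP^2$-bundle $\pi:Q\to T$ and a rank $2$ bundle $F$ on $T$ such that $S$ is isomorphic over $T$ to the zero scheme of a section of $\pi^*F\otimes\OO_Q(2)$.\qed
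\end{thm}

\begin{say}[The upper bound in Theorem \ref{higher}]
By Theorem \ref{main} we may assume that $n\geq4$. Take $T$ and $K$ as in Theorem \ref{K3} with $s=n-2$, and let
$$
I:=\bigl\{(p,[\sigma]):\ \sigma(p)=0\bigr\}\subset T\times\PP\bigl(H^0(T,K)\bigr)=T\times\PP^{n-1}.
$$
Then $I\to T$ is a $\PP^{n-3}$-bundle whose fibers are linear subspaces of $\PP^{n-1}$, and $I\to\PP^{n-1}$ is finite of degree $n-1$.

Given $G$, apply Theorem \ref{covers} to $T$ with $d=4$ and any $D_0$. The surface $S$ has normal crossings, so it is Gorenstein and Theorem \ref{quartic} applies. Set
$$
W:=Q\times_TI,\qquad Z:=S\times_TI,
$$
and let $\CF$ be the pull-back of $\pi^*F\otimes\OO_Q(2)$ to $W$. Then $W$ is smooth of dimension $n+1$, and $Z$ is the zero scheme of a section of $\CF$. The bundle $\CF$ is relatively generated over $I$, and $H$ is the pull-back of an ample line bundle on $I$. Hence $\CF\otimes H^k$ is globally generated for $k\gg1$.

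Since $Z$ is a $\PP^{n-3}$-bundle over $S$, it is irreducible, has normal crossings and satisfies $\pi_1(Z)\cong G$. It is finite of degree $4(n-1)$ over $\PP^{n-1}$. For $\ell$ take a line in the fiber over a smooth point of $S$. Case (3a) of Proposition \ref{cone} gives $\mu(n)\leq4(n-1)$.\qed
\end{say}

The lower bound follows by applying the next result to $G=\Z/2$. Its proof is that of \cite{GL}, with Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2} in place of the projective one. We use the theorem in the following form. If $\Gamma$ is defined by $n$ equations in an irreducible complex analytic germ of dimension $m$, then $\Gamma$ cannot be disconnected by removing an analytic subgerm of dimension $<m-n-1$.

\begin{prop}
Let $(0\in X)$ be a normal, isolated singularity of dimension $n\geq2$ and multiplicity $e$. If $\pi_1(\link(X))$ has a proper subgroup of finite index, then $e\geq n$.
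\end{prop}

\begin{proof}
The subgroup gives a finite map of normal germs $(0\in X')\to(0\in X)$ of degree $>1$ that is \'etale outside $0$. Composing with a general linear projection, we get a finite map $f:X'\to\C^n$ of degree $>e$. Let $\delta(x)$ be the local degree of $f$ at $x$. Then $\delta(x)\leq e$ for $x\neq0$. In particular, every $x\neq0$ shares its fiber with another point.

We construct irreducible germs $0\in R_j\subset X'$ for $1\leq j\leq n$ such that $\dim R_j\geq n-j+1$ and $\delta\geq j$ on $R_j$. Start with $R_1=X'$. Given $R_j$ with $j<n$, consider
$$
\Gamma:=\bigl\{(x,x'):\ f(x)=f(x')\bigr\}\subset R_j\times X'.
$$
It is defined by $n$ equations in an irreducible germ of dimension $n+\dim R_j$. As $\Gamma$ is finite over $R_j$, the diagonal is one of its irreducible components, and we saw that it is not the only one. By the connectedness theorem, the diagonal meets the union of the other components in a set of dimension $\geq\dim R_j-1$. Let $R_{j+1}\subset R_j$ be a component of this set of maximal dimension.

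For $x\in R_{j+1}$, the point $(x,x)$ is a limit of pairs $(y,y')$ with $y\in R_j$, $y\neq y'$ and $f(y)=f(y')$. For such a pair close to $(x,x)$ we have $\delta(x)\geq\delta(y)+\delta(y')\geq j+1$, as required.

Finally, $R_n$ has positive dimension, so it contains a point $x\neq0$. Then $e\geq\delta(x)\geq n$.
\end{proof}

\end{document}
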